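\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\def\R{{\mathbb R}}
\def\Ex{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\IC{\mathrm{IC}}
\def\CI{\mathrm{CI}}
\def\DP{\mathrm{D}}
\def\ZZ{{\mathcal Z}}
\def\MM{{\mathcal M}}
\def\Cov{\mathrm{Cov}}
\def\Var{\mathrm{Var}}
\def\tr{\mathrm{tr}\,}
\def\is#1#2{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}

\title{The infimum convolution inequality for log--concave measures\\ up to a logarithmic factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every symmetric log--concave probability measure on $\R^n$ satisfies the infimum
convolution inequality with the optimal cost function and the constant $C\ln^{2/3}(en)$. The general
bounds known before were powers of $n$. For uniform measures on generalized Orlicz balls we obtain an
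absolute constant, which extends the theorem of Lata{\l}a and Wojtaszczyk on $\ell_p^n$ balls.
\end{abstract}

\section{Introduction and Notation}

Following Maurey \cite{Ma}, a probability measure $\mu$ on $\R^n$ and a cost function $\varphi\ge0$
are said to have property $(\tau)$ if
\[
\int e^{f\Box\varphi}d\mu\int e^{-f}d\mu\le1,\qquad f\Box\varphi(x):=\inf_y\{f(x-y)+\varphi(y)\},
\]
for all bounded measurable $f$. Lata{\l}a and Wojtaszczyk \cite{LW} observed that for symmetric $\mu$
a convex cost cannot exceed $\Lambda_\mu^\star$, the Legendre transform of
$\Lambda_\mu(\theta)=\ln\int e^{\is\theta x}d\mu(x)$. They say that $\mu$ satisfies $\IC(\beta)$ if
$(\mu,\Lambda^\star_\mu(\cdot/\beta))$ has property $(\tau)$. The geometric counterpart is the
concentration inequality $\CI(\beta)$:
\[
\mu(B)\ge\tfrac12\ \Rightarrow\ 1-\mu(B+\beta\ZZ_p(\mu))\le e^{-p}(1-\mu(B))\quad\mbox{for all }p\ge2,
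\]
where $\ZZ_p(\mu)$ is the $L_p$-centroid body. They conjectured that all symmetric log--concave
measures satisfy both inequalities with an absolute constant. They proved this for product measures
and, as their main theorem, for uniform measures on $\ell_p^n$ balls. The survey \cite{La2} discusses
the problem further.

For general log--concave measures Lata{\l}a and Nayar \cite{LN} obtained the concentration inequality
with the constant $Cn^{5/12}$. Two consequences of the conjecture have since been established. One is the
Kannan--Lov\'asz--Simonovits (KLS) conjecture \cite{SZ,BKL,BK}, which improves the bound of \cite{LN}
to $Cn^{1/3}$. The other is the comparison of weak and strong moments of norms, proved by Zhang
\cite{Zh}. In a related direction, the preprint \cite{OA} gives a dimension--free log--Sobolev inequality
for subgaussian log--concave measures. These results concern either Euclidean enlargements or moments
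of norms, while $\CI$ is about enlargements of arbitrary sets by a body which may be very far from an
ellipsoid.

Our main result (Theorem \ref{main}) is that
\[
\mbox{every symmetric log--concave measure on $\R^n$ satisfies }\IC\big(C\ln^{2/3}(en)\big).
\]
We do not prove the full conjecture. We do remove the logarithm for uniform measures on all generalized
Orlicz balls $\{x\colon\sum_i\phi_i(x_i)\le1\}$ (Theorem \ref{orlicz}). The case $\phi_i(t)=|t|^p$ is the
main theorem of \cite{LW}.

The general result rests on two covering estimates. They say that at the level of $p$-th moments only
few directions have tails much heavier than Gaussian, and only few have tails much lighter than Gaussian.
The first estimate and a density increment argument allow us to cut the measure down to one with a subgaussian
marginal, without losing a given small set. We then apply \cite{OA}. The second estimate converts the
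resulting Euclidean bound into a bound in the norm given by $\ZZ_p(\mu)$. Some of the results we quote
are recent preprints. They are stated in subsection 2.1, and in the last section we explain what remains true
without \cite{OA}.

{\bf Organization of the paper.} Section 2 lists the quoted results and reduces $\IC$ to a bound on the
distance between two sets. The covering estimates are proved in subsections 3.1 and 3.2. Section 4
treats general log--concave measures, and Section 5, which does not use Sections 3 and 4, treats Orlicz
balls. Section 6 contains some remarks.

\medskip
{\bf Notation.} We write $|x|$ for the Euclidean norm, $B_2$ for the Euclidean unit ball of the space at
hand, $P_E$ for the orthogonal projection onto $E$ and $G$ for a standard Gaussian vector independent
of everything else. The Lebesgue measure of $K$ is $|K|$, and $N(K,K')$ is the least number of
translates of $K'$ covering $K$. Relative entropy is denoted by $H(\nu|\mu)$ and mutual information by
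$I(X;Y)$. For $p\ge1$ we put
\[
\|\theta\|_{\mu,p}:=\Big(\int|\is\theta x|^pd\mu(x)\Big)^{1/p},\quad
\MM_p(\mu):=\{\theta\colon\|\theta\|_{\mu,p}\le1\},\quad \ZZ_p(\mu):=\MM_p(\mu)^\circ.
\]
Log--concave measures are probability measures and, after passing to the affine span of the support, have
densities. Isotropic means centered with identity covariance. The letters $c,C$ stand for positive
absolute constants whose values may vary, while $C_0,C_1,\ldots$ are fixed absolute constants. Throughout,
\[
L:=\ln(en).
\]

\section{Tools and a reduction}

\subsection{Quoted results}

By Borell's lemma, for any log--concave $\mu$,
\begin{equation}\label{borell}
\|\theta\|_{\mu,q}\le C\frac qp\|\theta\|_{\mu,p}\quad\mbox{for }q\ge p\ge1.
\end{equation}

\begin{thm}[{\cite[Sections 2 and 3]{LW}}]\label{lw}
Let $\mu$ be symmetric and log--concave.\\
i) For $q\ge p\ge2$ we have $\ZZ_p(\mu)\subset\ZZ_q(\mu)\subset\frac qp\ZZ_p(\mu)$, and
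$\Lambda_\mu(\frac p{2e}\theta)\le p$ for $\theta\in\MM_p(\mu)$.\\
ii) $\IC(\beta)$ passes to linear images and implies $\CI(C\beta)$. If $\mu$ is isotropic and satisfies
$\CI(\beta)$ and Cheeger's inequality with constant $1/\gamma$, then it satisfies $\IC(C\max\{\beta,\gamma\})$.\\
iii) If $\mu$ is a product measure, it satisfies $\IC(48)$.
\end{thm}

\begin{thm}\label{known}
Let $X$ be a log--concave random vector in $\R^d$, $d\le n$.\\
i) The density of $X$ is at most $C^d(\det\Cov X)^{-1/2}$.\\
ii) If $\Cov X\le I$, then for locally Lipschitz $f$,
\[
\Var f(X)\le C\,\Ex|\nabla f(X)|^2,\qquad \Ex|f(X)-\Ex f(X)|\le C\,\Ex|\nabla f(X)|.
\]
iii) If $\Ex X=0$ and $\Cov X\le I$, then $\Ex\|X\|\le C\sqrt L\,\Ex\|G\|$ for every seminorm.
\end{thm}

Part i) is the slicing theorem of Klartag and Lehec \cite{KL}. Part ii) is the KLS theorem
\cite{SZ,BKL,BK}, in the Poincar\'e and the Cheeger form, which are equivalent for log--concave
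measures. Part iii) is the inequality of Eldan and Lehec \cite{EL} combined with Letwin's bound on
third moments \cite{Le}, see \cite[Theorem 1.2]{Bi2}.

\begin{thm}[{\cite[Theorem 1.1 and Corollary 1.2]{OA}}]\label{t2}
Let $\mu$ be centered and log--concave, and suppose that $\int\exp(\is\theta x^2/a^2)d\mu(x)\le2$ for all unit
vectors $\theta$. Then every probability measure $\nu$ with a finite second moment satisfies
$W_2(\nu,\mu)^2\le Ca^2H(\nu|\mu)$, where $W_2$ is the Euclidean Wasserstein distance.
\end{thm}

We also need displacement convexity in normed spaces. For the Lebesgue measure it is due to
Cordero-Erausquin, see the concluding chapter of \cite{Vi}, and \cite{Oh}. The log--concave case
follows, since the potential of $\mu$ is convex along segments. For the uniqueness see \cite{GM}.

\begin{thm}\label{displ}
Let $\|\cdot\|$ be a norm whose square is smooth and has a positive definite Hessian outside the origin.
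Let $\mu$ be log--concave and let $\nu_0,\nu_1$ be compactly supported probability measures with bounded
densities with respect to $\mu$. Exactly one coupling $(X_0,X_1)$ of $\nu_0$ and $\nu_1$ minimizes
$\Ex\|X_0-X_1\|^2$, and the law $\nu_t$ of $(1-t)X_0+tX_1$ satisfies
\[
H(\nu_t|\mu)\le(1-t)H(\nu_0|\mu)+tH(\nu_1|\mu),\qquad t\in[0,1].
\]
\end{thm}

\subsection{From distances between sets to $\IC$}

\begin{Def}
A measure $\mu$ has property $\DP(\beta)$ if for all $p\ge2$ and all Borel sets $A,B$ with
$\mu(A)\ge e^{-p}$ and $\mu(B)\ge1/2$, the set $A-B$ meets $\beta\ZZ_p(\mu)$.
\end{Def}

The next proposition is an instance of E.~Milman's principle \cite{Mi} that under convexity
assumptions concentration implies isoperimetry.

\begin{prop}\label{reduction}
If a symmetric log--concave measure $\mu$ has property $\DP(\beta)$, $\beta\ge1$, then it satisfies
$\CI(9\beta)$ and $\IC(C\beta)$.
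\end{prop}

\begin{proof}
All three properties are linearly invariant, so by Theorems \ref{lw} ii) and \ref{known} ii) it is enough
to prove $\CI(9\beta)$. Write $\ZZ_p=\ZZ_p(\mu)$. Let $\mu(B)\ge1/2$ and let $A$ be a compact set disjoint
from $B+9\beta\ZZ_p$, with $\mu(A)=e^{-q}>0$. Since $A+9\beta\ZZ_p$ is disjoint from $B$, it suffices to show that
\begin{equation}\label{aim}
\mu(A+9\beta\ZZ_p)\ge e^p\mu(A).
\end{equation}
As $\ZZ_{4p}\subset4\ZZ_p$, property $\DP(\beta)$ forces $q>4p\ge8$.

Put $\mu_A=\mu(\cdot|A)$ and $Z=\beta\ZZ_{q+1}$. If a closed set $S$ has $\mu_A(S)>1/2$, then
$\mu(S+Z)>1/2$ by $\DP(\beta)$. Thus $\mu_A(S)\le\mu(S+Z)+1/2$ for all closed $S$, and Strassen's
theorem gives a coupling of $\mu_A$ and $\mu$ under which $x-y\in Z$ with probability at least $1/2$.
Condition it on this event. The new marginals are compactly supported and are bounded by $2\mu_A$ and $2\mu$.

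Take a norm as in Theorem \ref{displ} with the unit ball between $Z$ and $2Z$. The optimal coupling of
the two marginals has $\Ex\|x-y\|^2\le1$. Condition it on $\|x-y\|\le2$, an event of probability at least
$3/4$. A restriction of an optimal coupling is optimal, so Theorem \ref{displ} applies to the result,
whose marginals satisfy $\nu_0\le3\mu_A$ and $\nu_1\le3\mu$. For $t=2p/q$ we obtain
$H(\nu_t|\mu)\le q-2p+\ln3\le q-p$. The measure $\nu_t$ is carried by $A+4tZ\subset A+9\beta\ZZ_p$, so
$H(\nu_t|\mu)\ge-\ln\mu(A+9\beta\ZZ_p)$, and (\ref{aim}) follows.
\end{proof}

\section{Covering numbers of centroid bodies}

\subsection{Directions with heavy tails}

We first show that a log--concave change of measure creates few directions of large variance.

\begin{lem}\label{wide}
There is a constant $C_0\ge e$ with the following property. Let $\mu,\rho$ be log--concave,
$\Cov\,\mu\le I$ and $\rho\le e^q\mu$. If $\lambda_1,\ldots,\lambda_k$ are the eigenvalues of $\Cov\,\rho$
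that exceed $C_0$, then $k\le\sum_i\ln\lambda_i\le4q$.
\end{lem}

\begin{proof}
Let $f$ and $g$ be the densities of the marginals of $\mu$ and $\rho$ on the span of the corresponding
eigenvectors. Half of the mass of $f$ lies in a ball of radius $\sqrt{2k}$, so $f(x_0)\ge c^k$ for some
$x_0$. Integrating $\sqrt{f(x)f(x_0)}\le f(\frac{x+x_0}2)$ we get $\int\sqrt f\le C^k$. By Theorem \ref{known} i),
\[
1=\int g\le(\sup g)^{1/2}e^{q/2}\int\sqrt f\le C^ke^{q/2}\prod_i\lambda_i^{-1/4}.
\]
Hence $\sum_i\ln\lambda_i\le Ck+2q$, and $Ck\le\frac12\sum_i\ln\lambda_i$ if $C_0$ is large.
\end{proof}

The following estimate is related to the generalized dual Sudakov inequality proposed in \cite{MMP}.
Its proof counts disjoint translates, as in Talagrand's proof of the classical dual Sudakov inequality.

\begin{prop}\label{heavy}
Let $\mu$ be a centered log--concave measure on $\R^d$, $d\le n$, with $\Cov\,\mu\le I$. Then for $q\ge1$,
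\[
N\big(\ZZ_q(\mu),C\sqrt{qL}\,B_2\big)\le e^{Cq}.
\]
\end{prop}

\begin{proof}
If $X,X'$ are independent with law $\mu$, the moments of $\is\theta{X-X'}$ dominate those of
$\is\theta X$. We may therefore assume that $\mu$ is symmetric. By (\ref{borell}) and the Paley--Zygmund
inequality, each halfspace $\{x\colon\is\theta x\ge\frac12\|\theta\|_{\mu,q}\}$ has measure at least
$e^{-Cq}$. Let $S$ be the set of barycenters of $\mu$ conditioned on these halfspaces. Comparing
support functions we see that
\begin{equation}\label{hull}
\tfrac12\ZZ_q(\mu)\subset\overline{\mathrm{conv}}\,S.
\end{equation}

Let $M\ge1$ be a constant to be chosen and $N=\lceil e^{Mq}\rceil$. Suppose that
$z_1,\ldots,z_N\in\frac12\ZZ_q(\mu)$ have mutual distances at least $r>0$. We need to show that
$r\le C\sqrt{qL}$. Define
\[
\|x\|:=\max_{i\ne j}\frac{|\is x{z_i-z_j}|}{|z_i-z_j|},\qquad
\Phi(z):=-\ln\int e^{-s\|x-z\|}d\mu(x),\qquad s:=\sqrt{q/L}.
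\]
Then $\|z_i-z_j\|\ge r$ for $i\neq j$ and $\Ex\|G\|\le C\sqrt{Mq}$. The function $\Phi$ is continuous,
and it is convex by Pr\'ekopa's theorem.

Take $m\in S$. It is the mean of a random vector $Y$ with a log--concave law $\rho\le e^{Cq}\mu$. Let
$E$ be the span of the eigenvectors of $\Cov\,\rho$ with eigenvalues $\lambda_i>C_0$, and put
$U:=m+P_E(Y-m+G)$. Gaussian vectors maximize entropy for a given covariance, so by Lemma \ref{wide},
\[
I(Y;U)\le\tfrac12\sum_i\ln(1+\lambda_i)\le Cq.
\]
The vector $Y-U=P_{E^\perp}(Y-m)-P_EG$ is centered and log--concave, with covariance at most $C_0I$.
Thus $\Ex\|Y-U\|\le C\sqrt{MqL}$ by Theorem \ref{known} iii).

For any probability measure $\eta$ and any $z$ we have $\Phi(z)\le H(\eta|\mu)+s\int\|x-z\|d\eta(x)$.
We use this with $z=U$ and with $\eta$ the conditional law of $Y$ given $U$. Since $\Ex U=m$, Jensen's
inequality and the chain rule for entropy give
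\[
\Phi(m)\le\Ex\Phi(U)\le H(\rho|\mu)+I(Y;U)+s\,\Ex\|Y-U\|\le C_1\sqrt M\,q,
\]
where $C_1$ does not depend on $M$. By (\ref{hull}) the same bound holds for every $\Phi(z_i)$.

For each $x$ at most one index satisfies $\|x-z_i\|<r/2$. Therefore
\[
Ne^{-C_1\sqrt Mq}\le\sum_ie^{-\Phi(z_i)}\le1+Ne^{-sr/2}.
\]
Fix $M$ with $M-C_1\sqrt M\ge1$. The left-hand side is then at least $2$, so
$r\le2s^{-1}\ln N\le C\sqrt{qL}$.
\end{proof}

The duality theorem of Artstein, Milman and Szarek \cite{AMS} states that
$N(B_2,CK^\circ)\le N(K,B_2)^C$ for every symmetric convex body $K$. This gives the form we shall use.

\begin{cor}\label{heavydual}
Under the assumptions of Proposition \ref{heavy}, $N(B_2,C\sqrt{qL}\,\MM_q(\mu))\le e^{Cq}$.
\end{cor}

\subsection{Directions with light tails}

A single isotropic log--concave vector dominates the Gaussian vector only up to a factor $\sqrt L$, see
\cite{BiK,Bi2}. We need the fact that a normalized sum of about $L$ copies does so up to a constant. We
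use Eldan's stochastic localization \cite{El} in the manner of \cite{EL,BiK}. Sums of independent copies
of such martingales were studied in \cite{EMZ}.

\begin{lem}\label{sums}
There is an integer $k$ with $L\le k\le CL$ such that for any i.i.d.\ isotropic log--concave vectors
$X_1,\ldots,X_k$ in $\R^n$ and any seminorm with $\|x\|\le|x|$,
\[
\Ex\|G\|\le\frac C{\sqrt k}\,\Ex\|X_1+\ldots+X_k\|+1.
\]
\end{lem}

\begin{proof}
Let $X$ have the law of $X_1$ and let $W$ be an independent Brownian motion. Denote by $a_t$ and
$\Gamma_t$ the conditional mean and covariance of $X$ given $Y_t=X+W_t/t$. We use the following standard
facts (see \cite{KL2}): $da_t=\Gamma_td\widetilde W_t$ for a Brownian motion $\widetilde W$, we have
$0\le\Gamma_t\le t^{-1}I$, and the derivative of $a_t$ as a function of $Y_t$ equals $t\Gamma_t$.

Let $t\in[1,2]$ and $|u|=1$. The vector $Y_t$ is log--concave with covariance at most $2I$, so by
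Theorem \ref{known} ii),
\[
1=\Var\is{a_t}u+\Ex\is{\Gamma_tu}u\le C\,\Ex|\Gamma_tu|^2+(\Ex|\Gamma_tu|^2)^{1/2}.
\]
Hence $\Ex\Gamma_t^2\ge c_0I$ for an absolute constant $c_0>0$, while $\Gamma_t^2\le I$. Take independent
copies $(a^j,\Gamma^j)$, associated with $X_j$, and put $\kappa=c_0k/2$. Let $\Omega_t$ be the event that the smallest
eigenvalue of $\sum_j(\Gamma_t^j)^2$ is less than $\kappa$. The matrix Chernoff inequality \cite{Tr} gives
$\Pr(\Omega_t)\le ne^{-c_0k/8}$, which is at most $1/n$ for $k=\lceil16L/c_0\rceil$.

With one more independent Brownian motion $W'$ define
\[
N_t:=\sum_j(a_t^j-a_1^j)+\sqrt\kappa\int_1^t\mathbf 1_{\Omega_s}dW'_s,\qquad t\in[1,2].
\]
The matrix quadratic variation of this martingale satisfies $d[N]_t\ge\kappa I\,dt$. The function
$h(t,x)=\Ex\|x+\sqrt{\kappa(2-t)}\,G\|$ is convex and Lipschitz in $x$, and solves
$\partial_th+\frac\kappa2\Delta h=0$. By It\^o's formula $h(t,N_t)$ is a submartingale, so
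$\sqrt\kappa\,\Ex\|G\|\le\Ex\|N_2\|$.

The sums $\sum_ja_1^j$ and $\sum_ja_2^j$ are conditional expectations of $\sum_jX_j$, and
$\Ex|\int_1^2\mathbf 1_{\Omega_s}dW_s'|^2\le1$. Thus $\Ex\|N_2\|\le2\Ex\|\sum_jX_j\|+\sqrt\kappa$.
\end{proof}

\begin{prop}\label{light}
Let $\mu$ be symmetric, isotropic and log--concave on $\R^n$. For $2\le p\le q\le pL$,
\[
N\big(\MM_p(\mu),C\sqrt{L/q}\,B_2\big)\le e^q.
\]
\end{prop}

\begin{proof}
Suppose that $T\subset\MM_p(\mu)$ consists of $\lfloor e^q\rfloor+1$ points with mutual distances at least
$r$. Put $\|x\|=\max_{\theta\in T}|\is\theta x|$. Since $\MM_p(\mu)\subset\MM_2(\mu)=B_2$, we have $\|x\|\le|x|$.
Let $S=X_1+\ldots+X_k$, where $X_j$ are independent with law $\mu$ and $k$ is as in Lemma \ref{sums}. By
Theorem \ref{lw} i),
\[
\frac p{2e}\,\Ex\|S\|\le\ln\sum_{\theta\in T\cup-T}\Ex\exp\Big(\frac p{2e}\is\theta S\Big)
\le\ln(2\#T)+kp\le Ckp.
\]
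The Sudakov minoration and Lemma \ref{sums} now yield $cr\sqrt q\le\Ex\|G\|\le C\sqrt L$.
\end{proof}

\section{General log--concave measures}

\subsection{Transport outside a small subspace}

\begin{prop}\label{transport}
Let $\mu$ be symmetric, isotropic and log--concave on $\R^n$, $p\ge2$, $\mu(A)\ge e^{-p}$ and
$\mu(B)\ge1/2$. There exist a subspace $E$ with $\dim E\le Cp$ and random vectors $X\in A$, $Y\in B$,
whose laws are bounded by $e^{3p}\mu$, such that
\[
\Ex|P_{E^\perp}(X-Y)|^2\le CpL.
\]
\end{prop}

\begin{proof}
We are going to cut off the heavy tails of $\mu$. The set $A$ might lie entirely in these tails, so we
begin by finding a log--concave measure which controls the tails of a large part of $A$.

{\em Step 1: density increment.} The supremum of $\mu(A\cap K)^2/\mu(K)$ over convex sets $K$ of positive
measure lies in $[e^{-2p},1]$. Choose $K$ for which this ratio is at least half of the supremum. Then
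$\mu(K)\ge\mu(A\cap K)\ge e^{-2p}/2$. Put $\rho=\mu(\cdot|K)$ and $\sigma=\mu(\cdot|A\cap K)$. Comparing
$K$ with $K\cap D$ we get
\begin{equation}\label{halfspace}
\sigma(D)^2\le2\rho(D)\quad\mbox{for every halfspace }D.
\end{equation}
Let $E$ be spanned by the barycenter of $\rho$ and by the eigenvectors of $\Cov\,\rho$ with eigenvalues
exceeding $C_0$. By Lemma \ref{wide}, $\dim E\le Cp$. Put $F=E^\perp$. If $F=\{0\}$, any coupling of
$\mu(\cdot|A)$ and $\mu(\cdot|B)$ will do, so we assume that $F\ne\{0\}$.

{\em Step 2: chaining.} The marginals of $\mu$ and $\rho$ on $F$ are centered. Their convolution $\eta$ is
centered and log--concave, with covariance at most $(1+C_0)I$. By Jensen's inequality,
\begin{equation}\label{both}
\max\{\|\theta\|_{\mu,q},\|\theta\|_{\rho,q}\}\le\|\theta\|_{\eta,q}\quad\mbox{for }\theta\in F,\ q\ge1.
\end{equation}
Corollary \ref{heavydual}, applied to a dilate of $\eta$, gives maps $\pi_j\colon B_2\cap F\to F$, $j\ge1$, such
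that $\pi_j$ takes at most $\exp(C2^j)$ values and
\begin{equation}\label{approx}
\|\theta-\pi_j\theta\|_{\eta,2^j}\le C\sqrt{2^jL}.
\end{equation}
With $\pi_0\equiv0$ this holds for $j=0$ as well. Let
$U_j=\{\pi_j\theta-\pi_{j-1}\theta\colon\theta\in B_2\cap F\}$. By (\ref{borell}) and (\ref{approx}),
$\#U_j\le\exp(C_22^j)$ and $\|u\|_{\eta,2^j}\le C_2\sqrt{2^jL}$ for $u\in U_j$. For $s>0$ consider the
symmetric convex set
\[
K':=\big\{x\in\R^n\colon|\is ux|\le e^sC_2\sqrt{2^jL}\mbox{ for all }j\ge1,\ u\in U_j\big\}.
\]
Each $u\in U_j$ removes two halfspaces. By (\ref{both}) and Chebyshev's inequality each of them has $\mu$-measure
and $\rho$-measure at most $\exp(-s2^j)$. By (\ref{halfspace}) its $\sigma$-measure is at most
$\sqrt2\exp(-s2^{j-1})$. We fix an absolute constant $s$ so large that the union bound gives
$\mu(K')\ge3/4$ and $\sigma(K')\ge3/4$.

Let $\mu'=\mu(\cdot|K')$. For $\theta\in B_2\cap F$ write
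$\theta=\sum_{i=1}^j(\pi_i\theta-\pi_{i-1}\theta)+(\theta-\pi_j\theta)$. The definition of $K'$ together
with (\ref{both}) and (\ref{approx}) gives
\[
\|\theta\|_{\mu',2^j}\le\sum_{i=1}^je^sC_2\sqrt{2^iL}+\tfrac43\|\theta-\pi_j\theta\|_{\mu,2^j}\le C\sqrt{2^jL}
\quad\mbox{for all }j\ge1.
\]
Thus the marginal of $\mu'$ on $F$, which is symmetric and log--concave, satisfies the assumption of
Theorem \ref{t2} with $a=C\sqrt L$.

{\em Step 3: coupling.} We have $\mu(A\cap K\cap K')\ge\frac38e^{-2p}\ge e^{-3p}$ and
$\mu(B\cap K')\ge1/4$. Let $\nu_0$ and $\nu_1$ be $\mu$ conditioned on these two sets. Both measures are
bounded by $e^{3p}\mu$ and by $e^{3p}\mu'$. By Theorem \ref{t2} their marginals on $F$ are within
$W_2$-distance $C\sqrt{pL}$ of the marginal of $\mu'$, and hence of each other. Take an optimal coupling of
the two marginals and complete it to a coupling $(X,Y)$ of $\nu_0$ and $\nu_1$ by sampling the
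$E$-components from their conditional laws.
\end{proof}

\subsection{Passing to the centroid body}

\begin{thm}\label{main}
There is an absolute constant $C$ such that every symmetric log--concave probability measure on $\R^n$
satisfies $\CI(C\ln^{2/3}(en))$ and $\IC(C\ln^{2/3}(en))$.
\end{thm}

\begin{proof}
We may assume that $\mu$ is isotropic, and by Proposition \ref{reduction} it is enough to verify
$\DP(CL^{2/3})$. Fix $p,A,B$, take $E,X,Y$ from Proposition \ref{transport}, and put $v=X-Y$ and $\MM_p=\MM_p(\mu)$.
If $S\subset\MM_p$ and $\#S\le e^r$ with $r\ge p$, then by (\ref{borell}),
\begin{equation}\label{union}
\Ex\max_{\theta\in S}|\is\theta v|\le2\Big(e^{3p}\sum_{\theta\in S}\|\theta\|_{\mu,r}^r\Big)^{1/r}\le C\frac rp.
\end{equation}

Let $q\in[p,pL]$. By Proposition \ref{light}, $\MM_p$ can be partitioned into at most $e^q$ sets of
Euclidean diameter at most $\varepsilon:=C\sqrt{L/q}$. The projection of each of them onto $E$ lies in a
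ball of radius $\varepsilon$. We cover this ball using Corollary \ref{heavydual} for the marginal of
$\mu$ on $E$, with $p$ in place of $q$. In this way we obtain a partition of $\MM_p$ into at most $e^{Cq}$
cells such that any $\theta,\theta'$ in the same cell satisfy
\[
|\theta-\theta'|\le\varepsilon,\qquad\|P_E(\theta-\theta')\|_{\mu,p}\le C\varepsilon\sqrt{pL}.
\]
Let $T$ consist of one point from each cell. Let $T'$ be a $\frac12$-net of $\MM_p\cap E$ in the norm
$\|\cdot\|_{\mu,p}$, with $\#T'\le5^{\dim E}\le e^{Cp}$. Then
$\sup_{\theta\in\MM_p\cap E}\is\theta v\le2\max_{\theta\in T'}|\is\theta v|$. Writing
$\theta=\theta'+P_{E^\perp}(\theta-\theta')+P_E(\theta-\theta')$ with $\theta'\in T$ we get
\[
\sup_{\theta\in\MM_p}\is\theta v\le\max_{\theta\in T}|\is\theta v|+\varepsilon|P_{E^\perp}v|
+C\varepsilon\sqrt{pL}\max_{\theta\in T'}|\is\theta v|.
\]
By (\ref{union}) and Proposition \ref{transport},
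\begin{equation}\label{final}
\Ex\sup_{\theta\in\MM_p}\is\theta v\le C\Big(\frac qp+L\sqrt{\frac pq}\Big).
\end{equation}
For $q=pL^{2/3}$ the right-hand side is at most $CL^{2/3}$. Hence $X-Y\in CL^{2/3}\ZZ_p(\mu)$ with
positive probability, and $X-Y\in A-B$.
\end{proof}

\section{Uniform measure on generalized Orlicz balls}

Let $\phi_1,\ldots,\phi_n\colon\R\to[0,\infty)$ be even convex functions vanishing exactly at $0$. Put
\[
V(x)=\sum_i\phi_i(x_i),\qquad K_t=\{V\le t\},\qquad\psi(t)=\ln|K_t|\quad(t>0).
\]
Let $\lambda_t$ be the uniform probability measure on $K_t$, and write $K=K_1$, $\lambda=\lambda_1$. The function $\psi$
is increasing, it is concave by the Brunn--Minkowski inequality, and $\psi(0+)=-\infty$. After rescaling the
coordinates we may assume that $\lambda$ is isotropic, so that $\ZZ_2(\lambda)=B_2$.

Like Kolesnikov and E.~Milman \cite{KM} in their work on the KLS conjecture for these bodies, we compare
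$\lambda$ with the product probability measure $\mu_b$ whose density is proportional to $e^{-bV}$. Here $b$ will depend on the
level $p$. Since $e^{-bV}=b\int_0^\infty\mathbf 1_{K_t}e^{-bt}dt$, we have
\begin{equation}\label{mixture}
\mu_b=\frac1{J_b}\int_0^\infty w_b(t)\lambda_t\,dt,\qquad w_b(t):=e^{\psi(t)-\psi(1)-b(t-1)},\quad
J_b:=\int_0^\infty w_b(t)dt.
\end{equation}
The density of $\mu_b$ equals $e^{b(1-V)}/(bJ_b|K|)$, so
\begin{equation}\label{lower}
\mu_b\ge(bJ_b)^{-1}\lambda.
\end{equation}
Fix $p\ge2$ and define $s_0\in(0,1)$ and $b_0$ by
\[
\psi(1)-\psi(1-s_0)=p,\qquad b_0:=p/s_0.
\]

\subsection{Comparison of centroid bodies}

We use the moment estimates of Gluskin and Kwapie\'n \cite{GK} (see also \cite{La1}) and of Hitczenko \cite{Hi}.
Let $\xi_i$ be independent and symmetric, $\Pr(|\xi_i|\ge t)=e^{-N_i(t)}$ with $N_i$ convex and $N_i(1)=1$,
and let $\epsilon_i$ be independent random signs. Put $\hat N_i(u)=u^2$ for $|u|\le1$ and $\hat N_i(u)=N_i(|u|)$ otherwise. Then
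\begin{align}
\Big\|\sum a_i\xi_i\Big\|_{L_p}&\le C\sup\Big\{\sum a_iu_i\colon\sum\hat N_i(u_i)\le p\Big\},\label{gk}\\
\Big\|\sum a_i\epsilon_i\Big\|_{L_p}&\ge c\sup\Big\{\sum a_iu_i\colon|u_i|\le1,\ \sum u_i^2\le p\Big\}.\label{hi}
\end{align}

\begin{lem}\label{bodies}
If $b\ge b_0/2$, then $\ZZ_p(\mu_b)\subset C\ZZ_p(\lambda)$.
\end{lem}

\begin{proof}
Define $r_i>0$ by $b_0\phi_i(r_i)=1$ and let $N_i(t)=b_0\phi_i(r_it)$. As $\phi_i$ is superadditive on
$[0,\infty)$,
\[
\mu_b\{|x_i|\ge2r_it\}\le e^{-b\phi_i(2r_it)}\le e^{-N_i(t)}.
\]
By the contraction principle and (\ref{gk}) it is enough to show that $x=(r_iu_i)_{i\le n}$ belongs to
$C\ZZ_p(\lambda)$ whenever $\sum\hat N_i(u_i)\le p$. Write $x=x'+x''$, where $x'$ keeps the coordinates with $|u_i|\le1$.

Suppose that $z$ has $k$ nonzero coordinates and $V(z)\le s<1$. Consider the affine map which replaces $y_i$
by $(y_i+z_i)/2$ in those coordinates and leaves the others unchanged. By convexity it sends $K_{1-s}$ onto a set
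\begin{equation}\label{piece}
D\subset K\quad\mbox{with barycenter }z/2\mbox{ and }\lambda(D)=2^{-k}e^{\psi(1-s)-\psi(1)}.
\end{equation}
The vector $x''$ has at most $p$ nonzero coordinates and $V(x'')\le s_0$. So (\ref{piece}) gives a set with
$\lambda(D)\ge e^{-2p}$, and by H\"older's inequality $\is\theta{x''}/2\le e^2\|\theta\|_{\lambda,p}$ for all $\theta$.

Next take $z=r_ie_i$ and $s=s_0/p$. By concavity $\psi(1)-\psi(1-s)\le1$, so (\ref{piece}) gives
$\int|y_i|d\lambda(y)\ge r_i/(4e)$. Since $\lambda$ is unconditional, Jensen's inequality, the contraction
principle and (\ref{hi}) yield
$\|\theta\|_{\lambda,p}\ge c\|\sum\theta_ir_i\epsilon_i\|_{L_p}\ge c\is\theta{x'}$.
\end{proof}

\subsection{Comparison of measures}

Let $a$ be the left derivative of $\psi$ at $1$ and put
\[
\delta(s):=\psi(1)-as-\psi(1-s),\qquad s\in[0,1).
\]
This function is convex and nonnegative, with $\delta(0)=0$ and $\delta(1-)=\infty$. The proof of the next lemma follows the
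transport approach to stability in the Brunn--Minkowski inequality from \cite{FMP,CE}.

\begin{lem}\label{stability}
If $\delta(s)\le1$, then the Brenier map $T$ from $\lambda$ to $\lambda_{1-s}$ satisfies
$\int|T(x)-x|d\lambda(x)\le C\sqrt{\delta(s)}$.
\end{lem}

\begin{proof}
By Caffarelli's theorem \cite{Ca}, $T$ is smooth in the interior of $K$. Its derivative $I+R$ is symmetric
and positive definite, and $\ln\det(I+R)=\psi(1-s)-\psi(1)$. For $\varepsilon\in(0,1)$ the map
$x\mapsto(1-\varepsilon)x+\varepsilon T(x)$ is injective and takes values in $K_{1-\varepsilon s}$. By Jensen's inequality,
\[
\int\ln\det(I+\varepsilon R)\,d\lambda\le\psi(1-\varepsilon s)-\psi(1)\le-a\varepsilon s.
\]
Divide by $\varepsilon$ and let $\varepsilon\downarrow0$. Monotone convergence gives $\int\tr R\,d\lambda\le-as$, that is,
\[
\int\big(\tr R-\ln\det(I+R)\big)d\lambda\le\delta(s).
\]
Since $t-\ln(1+t)\ge c\min\{t^2,|t|\}$ for $t>-1$, the integrand is at least
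$c\min\{\|R\|_{HS}^2,\|R\|_{HS}\}$, where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm. Hence
$\int\|R\|_{HS}\,d\lambda\le C\sqrt{\delta(s)}$. Both measures are centered, so $T(x)-x$ has mean zero.
It remains to apply the second inequality of Theorem \ref{known} ii) to $x\mapsto\is{T(x)-x}G$ and to
average over $G$.
\end{proof}

\begin{lem}\label{measures}
There exists $b\ge b_0/2$ such that $\lambda(A)\ge e^{-p}$ implies $\mu_b(A+B_2)\ge e^{-Cp}$.
\end{lem}

\begin{proof}
By concavity $w_b(1+s)\le e^{-(b-a)s}$ for $s\ge0$. We consider two cases.

i) $a\le b_0/2$. Take $b=3b_0/4$. We have $\psi(1)-\psi(1-s)\ge b_0s-p$ on $[0,1)$, trivially for
$s\le s_0$ and by concavity for $s\ge s_0$. Thus $w_b(1-s)\le e^{p-b_0s/4}$ and $J_b\le8e^p/b_0$. By (\ref{lower}),
$\mu_b(A)\ge e^{-2p}/6$.

ii) $a>b_0/2$. Define $h$ by $\delta(h)=1$ and take $b=a+1/(2h)$. By convexity $\delta(s)\ge s/h-1$, so
\[
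w_b(1-s)=e^{s/(2h)-\delta(s)}\le e^{1-s/(2h)}
\]
and $J_b\le2h+2eh\le8h$. Let $\eta=ce^{-2p}$ with a small constant $c$. For $0\le s\le\eta h$ we have $\delta(s)\le\eta$, so
$w_b(1-s)\ge1/e$. For such $s$, Lemma \ref{stability} and Markov's inequality give
\[
\lambda_{1-s}(A+B_2)\ge\lambda(A)-C\sqrt\eta\ge e^{-p}/2.
\]
By (\ref{mixture}) we conclude that $\mu_b(A+B_2)\ge\eta e^{-p}/(16e)$.
\end{proof}

\begin{thm}\label{orlicz}
There is an absolute constant $C$ such that the following holds. Let
$\phi_1,\ldots,\phi_n\colon\R\to[0,\infty]$ be even, convex and lower semicontinuous, $\phi_i(0)=0$, and
suppose that $K=\{x\colon\sum_i\phi_i(x_i)\le1\}$ is a convex body. Then the uniform measure $\lambda$ on $K$
satisfies $\CI(C)$ and $\IC(C)$.
\end{thm}

\begin{proof}
By Proposition \ref{reduction} it suffices to show that for $p\ge2$,
\begin{equation}\label{twosets}
\lambda(A),\lambda(B)\ge e^{-p}\ \Rightarrow\ (A-B)\cap C\ZZ_p(\lambda)\ne\emptyset.
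\end{equation}
We may take $A$ and $B$ compact, at the cost of doubling $p$. Assume first that the $\phi_i$ are finite
and vanish only at $0$, and that $\lambda$ is isotropic. Take $b$ from Lemma \ref{measures}. By Theorem \ref{lw} the measure $\mu_b$
satisfies $\CI(C)$. Applying this to the complement of $S+C\ZZ_q(\mu_b)$ we see that
$\mu_b(S+C\ZZ_q(\mu_b))>1/2$ whenever $\mu_b(S)\ge e^{-q}$ and $q\ge2$. For $q=Cp$ the enlargements of $S=A+B_2$ and of
$S=B+B_2$ must therefore intersect. Hence $A-B$ meets $2B_2+C\ZZ_p(\mu_b)$. This set is contained in
$C\ZZ_p(\lambda)$, by Lemma \ref{bodies} and because $B_2=\ZZ_2(\lambda)$.

In general, replace $\phi_i(t)$ by $\inf_u\{\phi_i(u)+j|t-u|\}+|t|/j$. The corresponding bodies converge to
$K$ as $j\to\infty$. For large $j$ their uniform measures $\lambda^{(j)}$ give mass at least $e^{-2p}$ to $A$ and to $B$,
and $\ZZ_{2p}(\lambda^{(j)})\subset3\ZZ_p(\lambda)$. So (\ref{twosets}) follows from the previous case.
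\end{proof}

\section{Concluding Remarks}

1. Whether Theorem \ref{main} holds with an absolute constant, as conjectured in \cite{LW}, remains open.
Improving the covering estimates will not settle this, since their logarithms are necessary. For the product exponential measure $\ZZ_q$
contains the $n$ points $cqe_i$, so Proposition \ref{heavy} is sharp when $q$ is a small multiple of
$\ln n$. For the cube $\MM_p$ contains the points $ce_i$, so Proposition \ref{light} is sharp for
$p=q=\frac12\ln n$.

\medskip
2. Theorem \ref{t2} is used only in Step 3 of the proof of Proposition \ref{transport}, and not at all
in Theorem \ref{orlicz}. If its constant is replaced by some $\kappa_n\ge L$, valid in dimensions up to $n$, the last term
in (\ref{final}) is multiplied by $\sqrt{\kappa_n}$, and the choice $q=pL$ gives
$\IC(C\sqrt{\kappa_nL})$. By the Otto--Villani theorem, Bizeul's log--Sobolev inequality \cite{Bi1} allows
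$\kappa_n=C\sqrt n$, and that of Li and Zadik \cite{LZ} allows $\kappa_n=Cn^{1/4}$. So without \cite{OA}
the argument still gives $\IC(Cn^{1/8}\sqrt L)$.

\medskip
3. Let $f$ be $1$-Lipschitz with respect to an arbitrary norm $\|\cdot\|$. Applying Theorem \ref{main}
to the level sets of $f$ and integrating, as is done in \cite{LW} for $f=\|\cdot\|$, we get for symmetric
log--concave $\mu$ and $p\ge2$,
\[
\Big(\int|f-\mathrm{Med}_\mu f|^pd\mu\Big)^{1/p}\le C\ln^{2/3}(en)\sup_{\|\theta\|_*\le1}\|\theta\|_{\mu,p}.
\]
For generalized Orlicz balls the logarithm may be omitted. The inequality of \cite{Zh} is free of the
dimension, but it bounds the moments of a norm and not its deviations from the median.

\end{document}
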